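# Powers of the variables in a diagonal hypersurface ring of arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be any field, $R=k[x_1,\dots,x_m]/(x_1^{n_1}+\dots+x_m^{n_m})$, and $Q=R/(x_1^{N_1},\dots,x_m^{N_m})$. We decide when $Q$ has finite projective dimension over $R$, for every $m$ and all exponents. If the resolution is infinite, then its tail is a direct sum of copies of one Koszul matrix factorization, and the number of copies is an explicit product of Verlinde numbers. A recursion on base-$p$ digits gives all graded Betti numbers of every infinite resolution. In characteristic zero we also find the graded Betti numbers when each $n_j$ divides $N_j$; equivalently, we find those of any $m$ powers of general linear forms in $m-1$ variables.

**Table of Contents**

0. Introduction.
1. Notation, the number $\mu$, and Jordan blocks.
2. The reduction to a quadric.
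3. The tail of the resolution of $Q$.
4. The proof of Theorem 1.6.
5. The graded Betti numbers of $Q$ when no $n_j$ divides $N_j$.
6. The graded Betti numbers of $Q$ when every $n_j$ divides $N_j$ and $p=0$.
7. Equal exponents and Frobenius powers.

## Section 0. Introduction.

Fix a field $k$ of characteristic $p\ge 0$, an integer $m\ge2$, and positive integers $n_1,\dots,n_m,N_1,\dots,N_m$. We study the minimal resolution of
$$Q=R/(x_1^{N_1},\dots,x_m^{N_m})\quad\text{over}\quad R=k[x_1,\dots,x_m]/(x_1^{n_1}+\dots+x_m^{n_m}).$$
Write $N_j=a_jn_j+r_j$ with $0\le r_j<n_j$, and put $\mathbf a=(a_1,\dots,a_m)$ and $\sigma=\sum a_j$. Call $\mathbf u\in\mathbb Z^m$ *odd* if $\sum u_j$ is odd. Our first main result is

**Theorem 3.3.** *The projective dimension $\operatorname{pd}_RQ$ is finite if and only if one of the following holds:*

1. *$n_j$ divides $N_j$ for some $j$;*
2. *$p=0$ and $2a_j>\sigma$ for some $j$;*
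3. *$p>0$ and there are a power $q=p^e$, with $e\ge0$, and an odd $\mathbf u\in \mathbb Z^m$ such that*
$$\sum_{j=1}^m\left\lfloor\left|\frac{N_j}{qn_j}-pu_j\right|\right\rfloor\le p-2.$$

Suppose that all $n_j=n$ and all $N_j=N$. If $m$ is even, then in every characteristic $\operatorname{pd}_RQ$ is finite exactly when $n$ divides $N$. If $m$ is odd, then the further cases are those with $p>0$ and $|\frac Nn-Jp^{e+1}|<\lceil\frac{p-1}m\rceil p^e$ for some odd $J$ and some $e\ge0$. See Corollary 7.1.

For $m=3$ and equal exponents, Theorem 3.3 is equivalent to the main theorem of Kustin, Rahmati, and Vraciu [KRV]. Kustin, R.G., and Vraciu treated $m=4$ with equal exponents. They resolved $Q$ in characteristic zero [KGV1]. In arbitrary characteristic they decomposed the third syzygy of $Q$ into a free module and copies of two fixed modules, and they found the multiplicities when $p=0$ [KGV2]. Our second result gives the decomposition and the multiplicity in general. The number $\mu(\mathbf a)$ is given explicitly in Definition 1.2; for $p>0$ it has one factor for each base-$p$ digit.

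**Theorem 3.2.** *Assume that no $n_j$ divides $N_j$, and let $E=R/(x_1^{r_1},\dots,x_m^{r_m})$. For all $i\ge m$ there is an isomorphism of graded modules*
$$\operatorname{syz}_iQ\cong(\operatorname{syz}_{i+\sigma}E)^{\mu(\mathbf a)},$$
*and the $i$-th Betti number of $Q$ is $2^{m-1}\mu(\mathbf a)$.*

The proof has three steps. In Section 2 we reduce to $n_j=2$ and $N_j=2a_j+1$. The grading and the functor used there follow the change of weights of Geigle and Lenzing [GL]; for $m=4$, independence of $n$ and $r$ already appears in [KGV2]. In Section 3 we take a square root $D$ of the quadric by making the variables anticommute, and we show that the tail counts the Jordan blocks of $D$ of length one. This is related to the Clifford module description of [BEH]. In Section 4 we count these blocks. The tools are a trace argument of Benson and Carlson [BC], an analysis of two Jordan blocks in the spirit of Norman [N], and Han's theorem on syzygy gaps, on which [KRV] also relies. For commuting variables the corresponding representation ring is that of Han and Monsky [HM], and its relation to Verlinde rings was found by Coulembier, Etingof, and Ostrik [CEO].

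Section 5 treats the beginning of the resolution. Theorem 5.1 determines every graded Betti number of $Q$, in every characteristic, when no $n_j$ divides $N_j$. This covers all infinite resolutions. The proof compares the hypersurface with its $p$-th thickening. Kyomuhangi, Marangone, Raicu, and Reed [KMRR] use such a comparison to compute cohomology characters; we apply it to resolutions.

If every $n_j$ divides $N_j$, then one must resolve $m$ powers of general linear forms in $m-1$ variables. For $p=0$ the Betti numbers were known when $\sum(a_j-1)$ is odd [MMN] and, by recent work of Dannetun [Da], when some $a_j=2$. Theorem 6.1 settles the remaining cases. Section 7 contains consequences for Frobenius powers.

Theorems 3.2 and 3.3 leave no case open. The rest of the resolution is not completely described. We do not write down the first $m$ differentials, as [KRV] does for $m=3$. When some $n_j$ divides $N_j$, we compute the Betti numbers of the finite resolution only in the setting of Section 6.

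## Section 1. Notation, the number $\mu$, and Jordan blocks.

**Data 1.1.** Keep the notation of the Introduction. Let $P=k[x_1,\dots,x_m]$, $f=\sum x_j^{n_j}$, and $A=P/(x_1^{N_1},\dots,x_m^{N_m})$, so that $Q=A/fA$. Subsets of $\{1,\dots,m\}$ are denoted $I$ and $J$, and $I^c$ is the complement of $I$. The module $\operatorname{syz}_iM$ is the image of the $i$-th differential in the minimal resolution of $M$.

**Definition 1.2.** Let $\chi_d=z^{-d}+z^{-d+1}+\dots+z^d$. For a tuple $\mathbf d$ of non-negative integers, write $\prod_j\chi_{d_j}=\sum_t\gamma_tz^t$ and set
$$v_0(\mathbf d)=\gamma_0-\gamma_1,\qquad v_p(\mathbf d)=\sum_{t\in\mathbb Z}(\gamma_{2pt}-\gamma_{2pt+1})\quad\text{for }p>0.$$
For $p>0$, the $e$-th *reflected digit* $d_e(a)$ of $a\ge0$ is the unique $d\in[0,p-1]$ such that $\lfloor a/p^e\rfloor$ is congruent to $d$ or to $-1-d$ modulo $2p$. Define
$$\mu(\mathbf a)=\begin{cases}v_0(\mathbf a)&\text{if }p=0,\\ \prod_{e\ge0}v_p\big(d_e(a_1),\dots,d_e(a_m)\big)&\text{if }p>0.\end{cases}$$

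Almost all factors equal $1$. The digit $d_0(a)$ is the ordinary last digit of $a$, or its complement to $p-1$, according as $\lfloor a/p\rfloor$ is even or odd. It follows that $a\mapsto(d_e(a))_{e\ge 0}$ is a bijection from the non-negative integers to the finitely supported sequences in $[0,p-1]$.

The $\chi_d$ are a basis of a ring $\mathcal V_0$, in which $\chi_a\chi_b=\sum_{c=|a-b|}^{a+b}\chi_c$. The coefficient of $\chi_0$ in $\prod\chi_{d_j}$ is $v_0(\mathbf d)$. The next lemma collects known facts about the even part of the Verlinde ring of $SU(2)$ at level $2p-2$; compare [Bi] for the inequalities. We include the short proof.

**Lemma 1.3.** *In (1) and (2), let $p>0$ and $\mathbf d\in[0,p-1]^m$.*

1. *There is a commutative ring $\mathcal V_p$ with basis $Y_0,\dots,Y_{p-1}$ in which $Y_aY_b$ is the sum of the $Y_c$ with $|a-b|\le c\le\min(a+b,\,2p-2-a-b)$. The coefficient of $Y_0$ in $\prod Y_{d_j}$ is $v_p(\mathbf d)$.*
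2. *$v_p(\mathbf d)\neq0$ if and only if $\sum_{j\in J}(p-1-d_j)+\sum_{j\notin J}d_j\ge p-1$ for every $J$ of odd size.*
3. *For any tuple $\mathbf d$ of non-negative integers, $v_0(\mathbf d)\ne0$ if and only if $2\max d_j\le\sum d_j$.*

*Proof.* (1) Map $\mathcal V_0$ to $\mathbb Z[z]/(z^{2p}-1)$ by $g\mapsto(1-z^{-1})g$. The kernel is an ideal. Let $\mathcal V_p$ be the quotient by this ideal and $Y_d$ the class of $\chi_d$. Since $\chi_d\mapsto z^d-z^{-d-1}$, we have $Y_{d+2p}=Y_d$ and $Y_{2p-1-d}=-Y_d$, and $Y_0,\dots,Y_{p-1}$ is a basis. The product rule follows from the rule in $\mathcal V_0$ by cancellation. The coefficient of $Y_0$ in the class of $g$ is the constant term of the image of $g$.

(2) Put $\kappa=p-1$. Let $\mathrm{ev}$ and $\mathrm{od}$ be the minima of $\sum_J(\kappa-d_j)+\sum_{J^c}d_j$ over the sets $J$ of even and of odd size. We claim that, for $0\le c\le\kappa$,
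$$Y_c\text{ occurs in }\textstyle\prod Y_{d_j}\iff \kappa-\mathrm{od}\le c\le \mathrm{ev}.$$
This is clear for one factor. Assume the claim and multiply by one more factor $Y_d$. The product rule is symmetric in $a,b,c$. So $Y_c$ occurs in the new product exactly when $[\kappa-\mathrm{od},\mathrm{ev}]$ meets the subinterval $[\,|d-c|,\min(d+c,2\kappa-d-c)]$ of $[0,\kappa]$. Both intervals are non-empty, because products of basis elements are non-zero. They meet exactly when $|d-c|\le\mathrm{ev}$ and $\kappa-\mathrm{od}\le\min(d+c,2\kappa-d-c)$; that is, when
$$\kappa-\min(\mathrm{ev}+\kappa-d,\ \mathrm{od}+d)\le c\le\min(\mathrm{ev}+d,\ \mathrm{od}+\kappa-d).$$
These two minima are the new $\mathrm{od}$ and the new $\mathrm{ev}$. The claim follows. Now take $c=0$.

(3) Apply (2) with a prime $p>1+\sum d_j$. Then $v_p(\mathbf d)=v_0(\mathbf d)$, and the inequalities with $|J|\ge3$ hold automatically. $\square$

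For integers $a$ and $x$, let $\rho(a,x)=|a+\frac12-x|-\frac12$. This is the distance from $x$ to the interval $[a,a+1]$.

**Observation 1.4.** *Let $p>0$.*

1. *$\mu(\mathbf a)\ne0$ if and only if, for all $e\ge0$,*
$$\textstyle\sum_j\rho(\lfloor a_j/p^e\rfloor,pu_j)\ge p-1\quad\text{for all odd }\mathbf u.\tag{$G_e$}$$
2. *If $m=3$, then $\mu(\mathbf a)\le 1$, with equality if and only if, for all $e\ge0$,*
$$\textstyle\sum_j\rho(a_j,p^eu_j)\ge p^e-1\quad\text{for all odd }\mathbf u.\tag{$H_e$}$$

*Proof.* The minimum of $\rho(\lfloor a/p^e\rfloor,pu)$ is $d_e(a)$ over even $u$ and $p-1-d_e(a)$ over odd $u$. So (1) restates Lemma 1.3(2).

In (2), the bound $\mu\le1$ follows from the product rule. The condition $(H_0)$ always holds. It suffices to assume $(H_e)$ and show that $(H_{e+1})$ is equivalent to $(G_e)$.

Put $q=p^e$ and fix an odd $\mathbf u$. Write
$$a_j+\tfrac12=pqu_j+s_j(q\alpha_j+\beta_j+\tfrac12),\qquad s_j=\pm1,\quad \alpha_j\ge0,\quad 0\le\beta_j<q.$$
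Then $\rho(a_j,pqu_j)=q\alpha_j+\beta_j$ and $\rho(\lfloor a_j/q\rfloor,pu_j)=\alpha_j$. We must show that $\sum(q\alpha_j+\beta_j)\ge pq-1$ if and only if $\sum\alpha_j\ge p-1$. This is clear when $\sum\alpha_j\ge p$ or $\sum\alpha_j\le p-3$.

If $\sum\alpha_j=p-1$, then the vector $(pu_j+s_j\alpha_j)_j$ is odd, and $(H_e)$ gives $\sum\beta_j\ge q-1$. So the sum is at least $pq-1$. If $\sum\alpha_j=p-2$, then $(pu_j+s_j(\alpha_j+1))_j$ is odd, and $(H_e)$ gives $\sum(q-1-\beta_j)\ge q-1$. So the sum is at most $pq-2$. $\square$

**Definition 1.5.** Fix a sign $\eta=\pm1$. We consider finite-dimensional graded $k[D]$-modules, with $\deg D=1$, and morphisms of degree zero. On a tensor product, $D$ acts by
$$D(v\otimes w)=Dv\otimes w+\eta^{\deg v}v\otimes Dw.$$
Up to isomorphism, this product is associative and commutative and is compatible with shifts of degree. Every module is a direct sum of *blocks*, that is, shifts of the modules $V_l=k[D]/(D^l)$. The *center* of a block is the average of its lowest and highest degrees. A block of length $l$ is *essential* if $1+\eta+\dots+\eta^{l-1}\ne0$ in $k$. For $\eta=1$ this means $p\nmid l$, and for $\eta=-1$ it means that $l$ is odd.

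**Theorem 1.6.**

1. *For either sign, every essential block of $V_{l_1}\otimes\dots\otimes V_{l_m}$ has center $\frac12\sum(l_j-1)$.*
2. *For $\eta=-1$, the module $V_{2a_1+1}\otimes\dots\otimes V_{2a_m+1}$ has exactly $\mu(\mathbf a)$ blocks of length one.*

The proof occupies Section 4. For $\eta=1$, assertion (1) is classical when $p=0$ and is proved in [KMRR] when $p>0$.

## Section 2. The reduction to a quadric.

**Notation 2.1.** Let $L$ be the abelian group generated by $\vec x_1,\dots,\vec x_m,\vec c$, with relations $n_j\vec x_j=\vec c$. We grade $P$, $R$, and $Q$ by $L$, with $\deg x_j=\vec x_j$. The homomorphism $L\to\mathbb Q$ with $\vec x_j\mapsto1/n_j$ is positive on the variables, so minimal $L$-graded resolutions exist. Put $\vec N_I=\sum_{j\in I}N_j\vec x_j$.

The *quadric case* is the case $n_j=2$ and $N_j=2a_j+1$ for all $j$. In this case $E=k$, and each $\ell\in L$ can be written uniquely as $\sum_{j\in J}\vec x_j+t\vec c$. Its *total degree* is $|\ell|=|J|+2t$. In this section only, we mark the objects of the quadric case with bars and call the variables $y_j$.

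**Lemma 2.2.** *Assume that every $r_j$ is positive. There is an exact $k$-linear functor $\Phi$ from $\bar L$-graded $\bar R$-modules to $L$-graded $R$-modules with*
$$\Phi(\bar Q)=Q,\qquad\Phi(k)=E,\qquad \Phi\Big(\bar R\big(-t\vec c-\sum_{j\in I}\vec y_j\big)\Big)=R\big(-t\vec c-\sum_{j\in I}r_j\vec x_j\big).$$
*It preserves minimal resolutions, and it carries the Koszul complex on the $y_j^{2a_j+1}$ to the Koszul complex on the $x_j^{N_j}$.*

*Proof.* Define $\pi_j(b)=\lfloor b/n_j\rfloor+\lfloor(b+n_j-r_j)/n_j\rfloor$. This function is non-decreasing and satisfies $\pi_j(b+n_j)=\pi_j(b)+2$. Also
$$\pi_j(b)\ge2t\iff b\ge tn_j,\qquad \pi_j(b)\ge2t+1\iff b\ge tn_j+r_j.$$
Thus $\pi(\sum b_j\vec x_j)=\sum\pi_j(b_j)\vec y_j$ is a well-defined map of sets $L\to\bar L$.

For a graded $\bar P$-module $M$, let $(\Phi M)_\ell=M_{\pi(\ell)}$. Let $x_j$ act in degree $\sum b_j\vec x_j$ as $y_j^{\pi_j(b_j+1)-\pi_j(b_j)}$. These operators commute, and $x_j^{n_j}$ acts as $y_j^2$. The functor $\Phi$ is exact, commutes with shifts by $\vec c$, and takes multiplication by $\bar f$ to multiplication by $f$.

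The rule $\prod x_j^{b_j}\mapsto\prod y_j^{\pi_j(b_j)}$ is a bijection from the monomials of degree $\ell$ to those of degree $\pi(\ell)$. So $\Phi(\bar P)=P$. By the displayed equivalences, $\Phi$ takes the ideal generated by $\prod_{j\in I}y_j^{2t_j+1}$ to the ideal generated by $\prod_{j\in I}x_j^{t_jn_j+r_j}$, and it respects inclusions and sums of ideals. This gives the three formulas and the assertion about Koszul complexes.

A complex of graded free modules is minimal exactly when all entries between generators of equal degree vanish. By the third formula, generators of distinct degrees go to generators of distinct degrees. Hence $\Phi$ preserves minimality. $\square$

**Definition 2.3.** Assume that every $r_j$ is positive. For integers $l$ and $t$, set
$$\beta_I^{\mathbf a}(l,t)=\dim_k\operatorname{Tor}^R_{|I|+l}(Q,k)_{\vec N_I+t\vec c}.$$
Let $K$ be the Koszul complex over $R$ on the $x_j^{N_j}$, with basis $\{e_I\}$. Set $\varepsilon_I^{\mathbf a}=1$ if $e_I$ has non-zero image under the natural map $K\otimes k\to\operatorname{Tor}^R(Q,k)$, and $\varepsilon_I^{\mathbf a}=0$ otherwise.

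By Lemma 2.2, these numbers depend only on $k$ and $\mathbf a$, and the $\beta_I^{\mathbf a}(l,t)$ account for all of $\operatorname{Tor}^R(Q,k)$.

## Section 3. The tail of the resolution of $Q$.

**Lemma 3.1.** *In the quadric case, let $i\ge m$. Then $\operatorname{Tor}_i^R(Q,k)_\ell$ has dimension $\mu(\mathbf a)$ if $|\ell|=\sigma+i$, and is zero otherwise.*

*Proof.* Tate's resolution [T] of $k$ over $R$ has basis $\theta_J\tau^{(t)}$, with $t\ge0$. Here the $\theta_j$ are exterior variables, $\tau$ is a divided power variable, $\partial\theta_j=x_j$, and $\partial\tau=\sum x_j\theta_j$. The element $\theta_J\tau^{(t)}$ has homological degree $|J|+2t$ and internal degree $\sum_J\vec x_j+t\vec c$.

If $i\ge m-1$, then each element of $L$ of total degree $i$ is the degree of exactly one basis element. So, when we tensor with $Q$ and take the strand of degree $\ell$, the term in homological degree $i$ is
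$$\bigoplus_{|\lambda|=|\ell|-i}Q_\lambda .$$
Let $\lambda_j\in\mathbb Z/2$ be the $j$-th coordinate of $\lambda$. The summand $Q_\lambda$ belongs to the set $J=\{j:\lambda_j\ne\ell_j\}$. The differential on it is
$$\sum_j(-1)^{\#\{j'\in J\,:\,j'<j\}}x_j=\sum_j(-1)^{\ell_1+\dots+\ell_{j-1}}D_j,$$
where $D_j$ acts in degree $\lambda$ as $(-1)^{\lambda_1+\dots+\lambda_{j-1}}x_j$. An automorphism $x_j\mapsto\pm x_j$ of $Q$ removes the signs which depend on $\ell$. Hence, for $i\ge m$, $\operatorname{Tor}_i^R(Q,k)_\ell$ is the homology of $D=\sum D_j$ on $Q$ in total degree $|\ell|-i$.

The same formula defines $D$ on $A$, and it identifies $A$ with $V_{2a_1+1}\otimes\dots\otimes V_{2a_m+1}$ for $\eta=-1$. The $D_j$ anticommute, so $D^2=f$ and $Q=A/D^2A$. A block of $A$ of length at least two contributes the exact complex $k[D]/(D^2)$ to $Q$. A block of length one contributes one dimension of homology. By Theorem 1.6 there are $\mu(\mathbf a)$ blocks of length one, and all lie in degree $\sigma$. $\square$

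**Theorem 3.2.** *Assume that no $n_j$ divides $N_j$. For all $i\ge m$ there is an $L$-graded isomorphism $\operatorname{syz}_iQ\cong(\operatorname{syz}_{i+\sigma}E)^{\mu(\mathbf a)}$, and the $i$-th Betti number of $Q$ is $2^{m-1}\mu(\mathbf a)$.*

*Proof.* By Lemma 2.2 we may work in the quadric case. Let $F$ be the minimal resolution of $Q$. Since $i>\dim R$, Eisenbud's theorem [E, Theorem 6.1] shows that $F_{\ge i}$ is the periodic complex of a homogeneous matrix factorization $(\varphi,\psi)$ of $f$. By Lemma 3.1, the entries of $\varphi$ and $\psi$ are linear.

Let $U$ be the $k$-span of homogeneous bases of $F_i$ and $F_{i+1}$, graded by $L/\mathbb Z\vec c=(\mathbb Z/2)^m$. Each class has one lift to $L$ of total degree $\sigma+i$ or $\sigma+i+1$. So each of the $2^m$ components of $U$ has dimension $\mu(\mathbf a)$. Write
$$\begin{bmatrix}0&\varphi\\ \psi&0\end{bmatrix}=\sum_jx_j\Gamma_j,\qquad\Gamma_j\in\operatorname{End}_k(U).$$
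The operator $\Gamma_j$ changes only the $j$-th coordinate of the degree. The square of the matrix is $f$, so $\Gamma_j^2=1$ and the $\Gamma_j$ anticommute.

Choose a basis $\{w\}$ of the component $U_0$. Then the vectors $\Gamma_{j_1}\cdots\Gamma_{j_s}w$, with $j_1<\dots<j_s$, form a basis of $U$. The action of each $\Gamma_j$ on this basis is forced by the relations. Thus $\operatorname{syz}_iQ\cong M^{\mu(\mathbf a)}$, where the graded module $M$ has $2^{m-1}$ generators and depends only on $\sigma+i$.

Apply the same argument to $k$ in homological degree $i+\sigma$. This is the case $\mathbf a=0$, where $\mu=1$. It gives $M\cong\operatorname{syz}_{i+\sigma}k$. $\square$

**Theorem 3.3.** *$\operatorname{pd}_RQ$ is finite if and only if one of the following holds:*

1. *$n_j$ divides $N_j$ for some $j$;*
2. *$p=0$ and $2a_j>\sigma$ for some $j$;*
3. *$p>0$ and $\sum_j\big\lfloor\big|\frac{N_j}{qn_j}-pu_j\big|\big\rfloor\le p-2$ for some $q=p^e$, with $e\ge 0$, and some odd $\mathbf u$.*

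*Proof.* Suppose that $N_1=a_1n_1$. Then $x_1^{N_1}=(-x_2^{n_2}-\dots-x_m^{n_m})^{a_1}$ in $R$. So $Q$ is extended from the regular ring $k[x_2,\dots,x_m]$, over which $R$ is free, and $\operatorname{pd}_RQ<\infty$.

Now suppose that (1) fails. By Theorem 3.2, $\operatorname{pd}_RQ$ is finite exactly when $\mu(\mathbf a)=0$. If $p=0$, apply Lemma 1.3(3). If $p>0$, then $N_j/(qn_j)$ is not an integer and its floor is $\lfloor a_j/q\rfloor$. So the $j$-th term in (3) equals $\rho(\lfloor a_j/q\rfloor,pu_j)$, and Observation 1.4(1) applies. $\square$

## Section 4. The proof of Theorem 1.6.

For a linear endomorphism $g$ of degree zero, let $\operatorname{tr}g=\sum_t\eta^t\operatorname{trace}(g\text{ in degree }t)$. Maps of non-zero degree have trace zero. Every degree-zero endomorphism of a block is a scalar, and the identity of a block has non-zero trace exactly when the block is essential.

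**Lemma 4.1.** *Let $\phi\colon V\to V'$ be a morphism of blocks. Assume that $\phi$ is not an isomorphism or that $V$ is not essential. If $W$ is any module and $B$ is an essential block, then every composition of morphisms*
$$B\xrightarrow{\ \iota\ }V\otimes W\xrightarrow{\phi\otimes1}V'\otimes W\xrightarrow{\ \pi\ }B$$
*is zero. In particular, if $V$ is not essential, then $V\otimes W$ has no essential block.*

*Proof.* The composition is a scalar, so it suffices to show that its trace is zero. Write $g=\iota\pi=\sum\alpha\otimes\beta$, with $\alpha\colon V'\to V$ and $\beta\colon W\to W$ homogeneous linear maps of opposite degrees. Put $g'=\sum\operatorname{tr}(\beta)\alpha$.

We check that $g'$ commutes with $D$. Let $\epsilon$ act in degree $t$ as $\eta^t$. The map $g$ commutes with $D\otimes1+\epsilon\otimes D$. Apply $1\otimes\operatorname{tr}$ to this relation to obtain
$$g'D-Dg'=\sum_{\deg\beta=-1}\big(\operatorname{tr}(D\beta)\,\epsilon\alpha-\operatorname{tr}(\beta D)\,\alpha\epsilon\big).$$
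Each term vanishes, since $\operatorname{tr}(D\beta)=\eta\operatorname{tr}(\beta D)$ and $\epsilon\alpha=\eta\alpha\epsilon$.

The trace of the composition is $\operatorname{tr}(g(\phi\otimes1))=\operatorname{tr}(g'\phi)$. If the scalar $g'\phi$ is non-zero, then $\phi$ is a split injection of blocks, hence an isomorphism. Then $V$ is not essential, and the trace is again zero. $\square$

**Lemma 4.2.** *Let $W=V_l\otimes V_{l'}$, with $l\le l'$, and let $s=l+l'-2$. Each essential block of $W$ has center $s/2$ and occurs once. A block of essential length $s-2t+1$ occurs if and only if $0\le t<l$ and the maps*
$$D^{s-2t}\colon W_t\to W_{s-t}\quad\text{and}\quad D^{s-2t+2}\colon W_{t-1}\to W_{s-t+1}$$
*are both bijective.*

*Proof.* Identify $W$ with $k\langle\xi,\zeta\rangle/(\zeta\xi-\eta\xi\zeta,\ \xi^l,\ \zeta^{l'})$, where $D$ is left multiplication by $\xi+\zeta$. Modulo $DW$, each monomial of degree $t$ equals $\pm\xi^t$. Also $\dim W_t>\dim W_{t-1}$ for $0\le t<l$. So $1,\xi,\dots,\xi^{l-1}$ is a basis of $W/DW$.

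Thus $W=B_0\oplus\dots\oplus B_{l-1}$, where the block $B_t$ begins in degree $t$. Let $b_t$ be the degree in which $B_t$ ends. The $k$-dual of $W$ is isomorphic to a shift of $W$, so $b_0,\dots,b_{l-1}$ is a permutation of $s-l+1,\dots,s$.

Call $t\in[-1,l-1]$ a *break* if $\{b_0,\dots,b_t\}=\{s-t,\dots,s\}$. In particular, $-1$ and $l-1$ are breaks. The space $W_t$ has one basis vector from each of $B_0,\dots,B_t$. Hence $t$ is a break exactly when $D^{s-2t}\colon W_t\to W_{s-t}$ is bijective.

Let $\langle1\rangle$ raise degrees by one. Right multiplication by $\xi$ is a morphism $W\langle1\rangle\to W$. The rule $\xi^i\zeta^j\mapsto\eta^j\xi^i\otimes\zeta^j$ identifies $W\langle1\rangle$ with $V_l\langle1\rangle\otimes V_{l'}$, and it identifies this morphism with $\phi\otimes1$, where $\phi=D\colon V_l\langle1\rangle\to V_l$ is not an isomorphism.

Since $\xi^t\mapsto\xi^{t+1}$, the component $B_t\langle1\rangle\to B_{t+1}$ is surjective. Thus $b_{t+1}\le b_t+1$. If equality holds, then the component is an isomorphism, and Lemma 4.1 shows that neither $B_t$ nor $B_{t+1}$ is essential. Otherwise $b_{t+1}<b_t$. The $b$'s are distinct integers which never rise by more than one, so in this case each of $b_0,\dots,b_t$ exceeds each later term. That is, $t$ is a break.

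Therefore, if $B_t$ is essential, then $t-1$ and $t$ are breaks. Conversely, if $t-1$ and $t$ are breaks, then $b_t=s-t$, so $B_t$ has center $s/2$ and length $s-2t+1$. $\square$

We need the following special case of Han's computation of the syzygy gap [H]; a proof is also given in [M].

**Theorem 4.3 (Han).** *Let $p>0$. Let $\alpha,\beta,\gamma$ be non-negative integers with even sum, none of which exceeds the sum of the other two. The forms $X^\alpha,Y^\beta,(X+Y)^\gamma$ in $k[X,Y]$ have no non-zero relation of total degree $\frac12(\alpha+\beta+\gamma)-1$ if and only if*
$$|\alpha-qu_1|+|\beta-qu_2|+|\gamma-qu_3|\ge q$$
*for all $q=p^e$, with $e\ge0$, and all odd $\mathbf u\in\mathbb Z^3$.*

**Lemma 4.4.** *If $\eta=-1$, then $W=V_{2a+1}\otimes V_{2b+1}$ has exactly $\mu(a,b,c)$ blocks of length $2c+1$.*

*Proof.* Apply Lemma 4.2 with $t=a+b-c$. The condition $0\le t\le2\min(a,b)$ says that $a,b,c$ satisfy the triangle inequalities. If these fail, then $\mu(a,b,c)=0$. For $p=0$ this is Lemma 1.3(3). For $p>0$, use Observation 1.4(2) with $e$ large and $\mathbf u$ a unit vector.

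Assume that the triangle inequalities hold. Call a triple
$$(\alpha,\beta,\gamma)\in\{a,a+1\}\times\{b,b+1\}\times\{c,c+1\}$$
an *even vertex* if its sum is even. By parity, even vertices also satisfy the triangle inequalities.

Put $X=\xi^2$ and $Y=\zeta^2$. Then $D^2=X+Y$, and $W$ is the direct sum of the four $k[X,Y]$-modules $\xi^{a+1-\alpha}\zeta^{b+1-\beta}k[X,Y]/(X^\alpha,Y^\beta)$. So the two maps of Lemma 4.2 are bijective exactly when, for each even vertex, multiplication by $(X+Y)^\gamma$ on $k[X,Y]/(X^\alpha,Y^\beta)$ is bijective from degree $\frac12(\alpha+\beta-\gamma)-1$ to degree $\frac12(\alpha+\beta+\gamma)-1$. These two degrees are symmetric about half the socle degree, so the source and target have equal dimension.

If $p=0$, then all of these maps are bijective, by Lemma 4.2 with $\eta=1$. Also $\mu(a,b,c)=1$.

Let $p>0$. The source degree is less than $\min(\alpha,\beta)$, and the target degree is less than $\alpha+\beta$. So the kernel is the space of relations in Theorem 4.3. Fix $q$ and an odd $\mathbf u$, and put $\rho=\rho(a,qu_1)+\rho(b,qu_2)+\rho(c,qu_3)$. The taxicab distances from $q\mathbf u$ to the eight vertices take the values $\rho,\rho+1,\rho+2,\rho+3$. The even vertices are those whose distance is congruent to $q$ modulo $2$. So all even vertices have distance at least $q$ exactly when $\rho\ge q-1$. Theorem 4.3 and Observation 1.4(2) finish the proof. $\square$

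*Proof of Theorem 1.6.* For (1), use induction on $m$ and decompose the product of the first $m-1$ factors into blocks. By Lemma 4.1, only its essential blocks contribute essential blocks to the full product. By Lemma 4.2, the centers add.

For (2), form the ring $\mathcal G$ of isomorphism classes under $\oplus$ and $\otimes$, with shifts identified and blocks of even length set equal to zero. Lemma 4.1 shows that this ring is well defined. The classes $Z_a$ of the $V_{2a+1}$ are a basis, and Lemma 4.4 gives $Z_aZ_b=\sum_c\mu(a,b,c)Z_c$.

If $p=0$, then $Z_a\mapsto\chi_a$ is an isomorphism $\mathcal G\to\mathcal V_0$. If $p>0$, then the coefficient of $Y_c$ in $Y_aY_b$ is $v_p(a,b,c)$. So the bijection of bases $Z_a\mapsto\bigotimes_eY_{d_e(a)}$ is a ring isomorphism $\mathcal G\to\bigotimes_{e\ge0}\mathcal V_p$. In both cases the coefficient of $Z_0$ in $\prod Z_{a_j}$ is $\mu(\mathbf a)$. $\square$

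## Section 5. The graded Betti numbers of $Q$ when no $n_j$ divides $N_j$.

By Lemma 2.2 it suffices to compute the numbers of Definition 2.3 in the quadric case. **We work in that case throughout this section.** We omit the superscript $\mathbf a$ when possible. Put
$$w_I(\mathbf a)=\sum_{j\in I}a_j-\sum_{j\notin I}a_j.$$
The *height* of $\operatorname{Tor}_i(Q,k)_\ell$ is $h=|\ell|-i-\sigma$. Thus $\beta_I(l,t)$ has height $h=w_I(\mathbf a)+2t-l$.

Let $\delta(l,t)$ be $1$ if $l=t=0$ and $0$ otherwise, and put $\tilde\beta_I=\beta_I-\varepsilon_I\delta$. For $p>0$, let $\mathbf a'=(\lfloor a_j/p\rfloor)_j$. Write $H_M=\sum_\ell(\dim M_\ell)z^\ell$ for the Hilbert series of $M$.

If $\mathbf a=0$, then $Q=k$ and Tate's resolution is minimal. So $\varepsilon_I^0=1$, and $\beta^0_I(l,t)$ is $1$ when $l=2t\ge0$ and is $0$ otherwise. The next theorem computes all other cases from this one.

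**Theorem 5.1.**

1. *If $p=0$, then $\varepsilon_I=0$ exactly when $w_I(\mathbf a)>0$. If $p>0$, then $\varepsilon_I=0$ exactly when the sequence $w_I(\mathbf a),w_I(\mathbf a'),w_I(\mathbf a''),\dots$ has a non-zero term and its last non-zero term is positive.*
2. *If $h<0$, then*
$$\beta_I^{\mathbf a}(l,t)=\begin{cases}\delta(l,t)&\text{if }p=0,\\ \beta_I^{\mathbf a'}(l,t/p)&\text{if $p>0$ and }p\mid t,\\ 0&\text{if $p>0$ and }p\nmid t.\end{cases}$$
3. *If $h>0$, then $\tilde\beta_I(l,t)=\tilde\beta_{I^c}(1-l,-t)$. The right side has height $-1-h$, so it is given by (1) and (2).*
4. *The Betti numbers of height zero are determined by (1)–(3) and the identity*
$$H_Q=H_R\sum_{I,l,t}(-1)^{|I|+l}\beta_I(l,t)z^{\vec N_I+t\vec c}.$$
*Here $H_Q$ is found as follows. In total degree at most $\sigma+1$, it agrees with $(1-z^{\vec c})H_A$ if $p=0$, and with*
$$H_R\sum_{I,l,t}(-1)^{|I|+l}\beta_I^{\mathbf a'}(l,t)z^{\vec N_I+pt\vec c}$$
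*if $p>0$. In higher total degree,*
$$\dim Q_\ell=\dim A_\ell-\dim A_{\ell-\vec c}+\dim Q_{(\sigma+1)\vec c-\ell}.$$

In particular, if $p=0$, then there are no Betti numbers of positive height.

The proof uses a minimal complex $C$ of free $R$-modules with $\operatorname H_0(C)=Q$. If $p=0$, let $C=K$. If $p>0$, let $R'=P/(f^p)$, let $F'$ be the minimal $R'$-resolution of $Q'=A/f^pA$, and let $C=F'\otimes_{R'}R$. Since $f^p=\sum x_j^{2p}$, the pair $(R',Q')$ is again of the form in Data 1.1. Its quotients are $\lfloor(2a_j+1)/2p\rfloor=a_j'$, and its remainders are odd. Hence $C_{|I|+l}$ has $\beta_I^{\mathbf a'}(l,t)$ generators of degree $\vec N_I+pt\vec c$, and $C$ has no other generators.

**Lemma 5.2.** *For $i\ge1$, $\operatorname H_i(C)$ is zero in total degree at most $\sigma+i$. The natural map $C\otimes k\to\operatorname{Tor}^R(Q,k)$ is bijective in negative height and injective in height zero.*

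*Proof.* Put $X_j=x_j^2$. Then $A$ is the direct sum, over all $J$, of the $k[f]$-modules
$$\Big(\prod_{j\in J}x_j\Big)\cdot k[X_1,\dots,X_m]\big/\big(X_j^{a_j}\ (j\in J),\ X_j^{a_j+1}\ (j\notin J)\big).$$
Each summand is symmetric about total degree $\sigma$. By Theorem 1.6(1) with $\eta=1$, each $k[f]$-block of $A$ whose length $l$ is not divisible by $p$ runs from total degree $\sigma-l+1$ to total degree $\sigma+l-1$.

If $p=0$, then the only higher homology is $\operatorname H_1(K)=(0:_Af)(-\vec c)$. It lies in total degree at least $\sigma+2$.

If $p>0$, then $\operatorname H_i(C)=\operatorname{Tor}_i^{R'}(Q',R)$. Compute this from the $R'$-resolution of $R$ whose maps alternate between $f$ and $f^{p-1}$. A block of $A$ of length at least $p$ becomes free over $k[f]/(f^p)$ in $Q'$, and it contributes nothing for $i\ge 1$. A block of length $l<p$ contributes its socle to $\operatorname H_{2e+1}$, in total degree
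$$\sigma+l+1+2pe\ge\sigma+2e+2.$$
For $e\ge1$ it contributes its generator to $\operatorname H_{2e}$, in total degree
$$\sigma-l+1+2pe\ge\sigma+2e+1.$$
This proves the first assertion.

Consider the exact triangle $Y\to C\to Q$, where $Y=\tau_{\ge1}C$. Each $\operatorname{Tor}_{i-e}(\operatorname H_e(Y),k)$ lies in total degree at least $(\sigma+e+1)+(i-e)$. So $\operatorname{Tor}_i(Y,k)$ lies in total degree at least $\sigma+i+1$. In the exact sequence
$$\operatorname{Tor}_i(Y,k)_\ell\to(C_i\otimes k)_\ell\to\operatorname{Tor}_i(Q,k)_\ell\to\operatorname{Tor}_{i-1}(Y,k)_\ell,$$
the first term therefore vanishes for $h\le0$, and the last term vanishes for $h<0$. $\square$

**Lemma 5.3.** *If $(I,l,t)$ has height other than $0$ and $-1$, then*
$$\tilde\beta_I(l,t)-\tilde\beta_{I^c}(1-l,-t)=(1-\varepsilon_I-\varepsilon_{I^c})\,\delta(l,t).$$

*Proof.* Put $\vec N=\vec N_{\{1,\dots,m\}}$ and $\Omega=\operatorname H_1(K)$. The triangle $\Omega[1]\to K\to Q$ gives exact sequences
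$$K_{i+1}\otimes k\to\operatorname{Tor}_{i+1}(Q,k)\to\operatorname{Tor}_{i-1}(\Omega,k)\to K_i\otimes k\to\operatorname{Tor}_i(Q,k).$$
The $e_I$ have distinct degrees, so
$$\dim\operatorname{Tor}_{|I|+l-1}(\Omega,k)_{\vec N_I+t\vec c}=\tilde\beta_I(l+1,t)+(1-\varepsilon_I)\delta(l,t).\tag{5.4}$$

The ring $R$ is Gorenstein of dimension $m-1$, and $Q$ has finite length. So $\operatorname{Ext}^i_R(Q,R)=0$ for $i\ne m-1$. The self-duality of $K$ identifies $\Omega$ with the first non-zero Koszul cohomology, which is $\operatorname{Ext}^{m-1}_R(Q,R(-\vec N))$.

Let $F$ and $G$ be the minimal resolutions of $Q$ and $\Omega$. Let $F^\vee=\operatorname{Hom}(F,R(-\vec N))$, with the dual of $F_i$ placed in homological degree $n=m-1-i$. There is a quasi-isomorphism $G\to F^\vee$. Its cone $T$ is an exact complex of free modules.

For $n<0$, $T_n$ is the dual of some $F_i$ with $i\ge m$. By Lemma 3.1 it is generated in total degree $|\vec N|-\sigma-i=n+\sigma+1$. For $n_0\le-2$, the complex $T_{\ge n_0}$ resolves the cokernel of one matrix of a linear matrix factorization, namely the transpose of the one in the proof of Theorem 3.2. This cokernel has a linear resolution. It follows that, for every $n$, $\operatorname H_n(T\otimes k)$ lies in total degree $n+\sigma+1$.

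Now take $i=|I|+l$, $\ell=\vec N_I+t\vec c$, and $n=m-1-i$. There is an exact sequence
$$\operatorname H_{n+1}(T\otimes k)_{\vec N-\ell}\to\operatorname{Tor}_n(\Omega,k)_{\vec N-\ell}\to\big(\operatorname{Tor}_i(Q,k)_\ell\big)^*\to\operatorname H_n(T\otimes k)_{\vec N-\ell}.$$
We have $|\vec N-\ell|=n+\sigma+1-h$, so the outer terms vanish when $h\ne0,-1$. Thus $\beta_I(l,t)$ equals the left side of (5.4) at $(I^c,-l,-t)$. This is the assertion. $\square$

*Proof of Theorem 5.1.* Assertion (2) is part of Lemma 5.2.

Suppose that $w_I(\mathbf a)>0$. Then $(I^c,1,0)$ has height at most $-2$, and Lemma 5.3 gives $\tilde\beta_{I^c}(1,0)=\tilde\beta_I(0,0)$. The same lemma at $(I,0,0)$ now gives
$$\varepsilon_I+\varepsilon_{I^c}=1\quad\text{whenever }w_I(\mathbf a)>0.\tag{5.5}$$
So the right side of Lemma 5.3 vanishes for $h>0$. This proves (3).

Suppose that $w_I(\mathbf a)\le0$. Then $e_I$ has height at most zero, where the map of Lemma 5.2 is injective. If $p=0$, this gives $\varepsilon_I=1$. If $p>0$, then the map from $K$ to the resolution of $Q$ factors through $C$, by way of the comparison map from the Koszul complex over $R'$ to $F'$. So $\varepsilon_I^{\mathbf a}=\varepsilon_I^{\mathbf a'}$. These facts and (5.5) give (1), by induction from $\mathbf a=0$.

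For (4), note that for each $(I,t)$ exactly one value of $l$ has height zero. So the first identity determines that Betti number from the others. By Lemma 5.2, $H_Q$ agrees with $\sum(-1)^iH_{C_i}$ in total degree at most $\sigma+1$. Finally, $A$ is Gorenstein with socle in degree $\sigma\vec c$, so $(0:_Af)_{\ell-\vec c}$ is dual to $Q_{(\sigma+1)\vec c-\ell}$. The last formula follows from the exact sequence
$$0\to(0:_Af)_{\ell-\vec c}\to A_{\ell-\vec c}\to A_\ell\to Q_\ell\to0.\qquad\square$$

**Example 5.6.** Take $p=2$, $m=4$, $n_j=2$, and $N_j=3$. Then $\sigma=4$, $\mathbf a'=0$, and $\mu=1$. The Betti numbers of negative height are $\beta_\emptyset(0,0)$, the four $\beta_{\{j\}}(0,0)$, and $\beta_\emptyset(2,2)$; each equals $1$. The only one of positive height is $\beta_{\{1,2,3,4\}}(-1,-2)=1$. The Hilbert function of $Q$ is $1,4,9,12,10,4,1$. So the resolution is
$$\cdots\to R(-9)^8\to R(-8)^8\to R(-7)^8\oplus R(-8)\to R(-4)\oplus R(-6)^7\to R(-3)^4\to R.$$

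## Section 6. The graded Betti numbers of $Q$ when every $n_j$ divides $N_j$ and $p=0$.

In this section $p=0$ and $N_j=a_jn_j$ for all $j$. Let
$$S=k[X_1,\dots,X_m]/(X_1+\dots+X_m)\quad\text{and}\quad Q_0=S/(X_1^{a_1},\dots,X_m^{a_m}),$$
with the standard grading. The ring $R$ is free over $S$ by way of $X_j\mapsto x_j^{n_j}$. So the minimal resolution of $Q$ is extended from that of $Q_0$. A generator of homological degree $i$ and internal degree $i+b$ is said to lie in *row* $b$. The Koszul basis element $e_I$ lies in row $b(I)=\sum_{j\in I}(a_j-1)$.

If $\sum(a_j-1)$ is odd, then the Betti table agrees with that of the Koszul complex in all rows before its last, and the Hilbert series determines the last row; see [MMN] and [Da, Section 2]. We assume that $\sum(a_j-1)=2g$ is even. Then two rows remain to be found. Let $\lambda_i$ and $\nu_i$ be the $i$-th Betti numbers of $Q_0$ in rows $g-1$ and $g$.

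Order the exponents and define a family $\mathcal E$ and integers $\kappa_i$ as follows.

- If some exponent is even, let $a_1$ be the least even exponent. Put $\mathcal E=\{I: 1\notin I,\ 2\le g-b(I)\le a_1\}$ and $\kappa_i=0$.
- If all exponents are odd, let $a_1$ be the largest. Put $\mathcal E=\{I:1\in I,\ b(I)\le g-2\}$ and $\kappa_i=\#\{I:1\notin I,\ |I|=i,\ b(I)\ge g-1\}$.

Let $o_i$ and $s_i$ count the sets $I\in\mathcal E$ of size $i$ for which $g-b(I)$ is odd and even, respectively.

**Theorem 6.1.** *The Betti table of $Q_0$ agrees with that of the Koszul complex in rows at most $g-2$, and it is zero in rows greater than $g$. For all $i$,*
$$\nu_{i+1}-\lambda_i=o_i-s_{i-1}+\begin{cases}\kappa_{i+1}&\text{if $g$ is even,}\\-\kappa_i&\text{if $g$ is odd.}\end{cases}$$
*The Hilbert series of $Q_0$ is the part of $(1-z)^{1-m}\prod(1-z^{a_j})$ of degree at most $g$. These facts determine all graded Betti numbers of $Q_0$.*

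The proof lifts $Q_0$ to a grid of points. This grid is used in [Da], which extends a construction of Diethorn, Güntürkün, Hardesty, Mete, Şega, Sobieska, and Veliche. There a quadratic generator serves as the parameter of the lifting. We adjoin a new parameter $T$ and decompose the resulting complex over $k[T]$.

*Proof.* Let $A_0=k[X_1,\dots,X_m]/(X_1^{a_1},\dots,X_m^{a_m})$. By Theorem 1.6(1), every block of $\sum X_j$ on $A_0$ has center $g$. This gives the Hilbert series, the vanishing in rows greater than $g$, and the equality $\dim Q_0=\dim(A_0)_g$. It also shows that the Koszul complex $K_0$ on the $X_j^{a_j}$ over $S$ has $\operatorname H_1(K_0)$ in degrees at least $g+1$. The triangle $\operatorname H_1(K_0)[1]\to K_0\to Q_0$ then shows that $K_0\otimes k\to\operatorname{Tor}^S(Q_0,k)$ is bijective in rows at most $g-2$.

The Hilbert series now determines each $\nu_i-\lambda_{i+1}$. So the displayed formula determines all $\lambda_i$ and $\nu_i$ by induction on $i$. It remains to prove that formula.

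Let $T$ be a variable of degree two. Put
$$G_j=\prod_{t=0}^{a_j-1}\big(X_j-(a_j-1-2t)\sqrt T\big)\in S[T]\quad\text{and}\quad\tilde Q=S[T]/(G_1,\dots,G_m).$$
The fiber of $\tilde Q$ at $T=0$ is $Q_0$. The fiber at $T=1$ is the ring of functions on the points $(a_j-1-2t_j)_j$ with $0\le t_j<a_j$ and $\sum t_j=g$. Both fibers have dimension $\dim(A_0)_g$. Hence the finite graded $k[T]$-module $\tilde Q$ is free, and its minimal $S[T]$-resolution $\tilde F$ has the same graded Betti numbers as $Q_0$.

Let $\mathcal F=\tilde F\otimes_Sk$. This is a minimal complex of graded free $k[T]$-modules. So it is a direct sum of *singles* $k[T]$ and *pairs* $k[T]\xrightarrow{T^e}k[T]$, with $e\ge1$. In a pair, the row of the source exceeds the row of the target by the odd number $2e-1$. The singles form a basis of
$$\operatorname H(\mathcal F|_{T=1})=\operatorname{Tor}^S(\tilde Q|_{T=1},k).$$

Let $\mathcal K$ be the Koszul complex on the $G_j$, tensored over $S$ with $k$. Call a generator *low* if its row is at most $g-2$. The low generators span subcomplexes $\mathcal K^{\rm low}$ and $\mathcal F^{\rm low}$. By the first paragraph, the comparison map $\mathcal K\to\mathcal F$ induces an isomorphism between them.

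Call a pair of $\mathcal F$ *crossing* if its target is low and its source is not. The singles of $\mathcal F^{\rm low}$ are the low singles of $\mathcal F$ together with the targets of crossing pairs. A crossing pair with target in homological degree $i$ and row $b$ contributes to $\nu_{i+1}$ if $g-b$ is odd, and to $\lambda_{i+1}$ if $g-b$ is even. A pair with no low member contributes equally to $\nu_{i+1}$ and $\lambda_i$. So it suffices to count the crossing pairs and the singles of $\mathcal F$ which are not low.

Suppose that some exponent is even. Then the origin is not one of the points, so $\mathcal F$ has no singles. Modulo the $X$'s, $G_j$ is a non-zero multiple of $T^{a_j/2}$ if $a_j$ is even, and is zero if $a_j$ is odd. After a homogeneous change of basis, $\mathcal K$ is the Koszul complex on $T^{a_1/2},0,\dots,0$. Its pairs are $e_{I\cup\{1\}}\to e_I$, for $1\notin I$. So the singles of $\mathcal K^{\rm low}$ are the $e_I$ with $I\in\mathcal E$, and the formula follows.

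Suppose that all exponents are odd. Then $\mathcal K$ has zero differential, and all of its generators lie in even rows. At $T=1$, locally at the origin, $G_j$ is a unit times $X_j$ and $\tilde Q$ is $k$. So $\operatorname H(\mathcal F|_{T=1})=\bigwedge S_1$, and the map from $\mathcal K|_{T=1}$ sends $e_I$ to $X_I=\bigwedge_{j\in I}X_j$, up to a non-zero scalar. This map is surjective and preserves the parity of rows. Hence all singles of $\mathcal F$ lie in even rows.

The low singles of $\mathcal F$ form a basis of the span of the $X_I$ with $b(I)\le g-2$. Since $X_1=-X_2-\dots-X_m$ and $a_1$ is largest, those $X_I$ which also have $1\notin I$ are a basis of this span. Two counts follow. First, exactly $\kappa_i$ singles in homological degree $i$ are not low, and they lie in whichever of the rows $g-1$ and $g$ is even. Second, the number of crossing targets in homological degree $i$ is $\#\{I\in\mathcal E:|I|=i\}$, and they all lie in even rows. Every $b(I)$ is even, so the formula follows again. $\square$

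## Section 7. Equal exponents and Frobenius powers.

**Corollary 7.1.** *Suppose that $n_j=n$ and $N_j=N$ for all $j$. Then $\operatorname{pd}_RQ$ is finite if and only if either $n$ divides $N$, or else $m$ is odd, $p>0$, and*
$$\Big|\frac Nn-Jp^{e+1}\Big|<\Big\lceil\frac{p-1}m\Big\rceil p^e$$
*for some odd integer $J$ and some $e\ge0$.*

*Proof.* Assume that $n\nmid N$. Condition (2) of Theorem 3.3 fails because $m\ge2$. In condition (3), if two coordinates of $\mathbf u$ differ, then the two corresponding terms already have sum at least $p-1$. So $\mathbf u=(J,\dots,J)$, with $m$ and $J$ odd. The condition becomes $m\lfloor|\frac N{qn}-pJ|\rfloor\le p-2$, which is the stated inequality. $\square$

For $m=3$, Observation 1.4(2) gives a second form of the criterion. If $n\nmid N$, then $\operatorname{pd}_RQ<\infty$ exactly when $3\lfloor|\frac Nn-Jq|\rfloor\le q-2$ for some odd $J$ and some $q=p^e$. This is the criterion of [KRV].

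**Example 7.2.** Let $m=4$ and $N=an+r$, with $0<r<n$. If $p=0$, then $\mu=2a+1$, as in [KGV2]. If $p>0$, then $v_p(d,d,d,d)$ is the number of terms of $Y_d^2$, which is $2\min(d,p-1-d)+1$. So, in terms of the ordinary base-$p$ digits $\alpha_e$ of $a$,
$$\mu=\prod_e\big(2\min(\alpha_e,\,p-1-\alpha_e)+1\big).$$

For $p>0$, let $F^e(Q)=R/(x_1^{p^eN_1},\dots,x_m^{p^eN_m})$ be the $e$-th Frobenius power of $Q$.

**Corollary 7.3.** *Let $n=\operatorname{lcm}(n_1,\dots,n_m)$. Assume that $p>0$ is prime to $2n$ and that no $n_j$ divides $N_j$. Let $o$ be the order of $p$ modulo $2n$, and let $\mu_e$ be the multiplicity in Theorem 3.2 for $F^e(Q)$. Then there is an integer $\kappa\ge0$ with $\mu_{e+o}=\kappa\mu_e$ for all $e\ge0$. In particular, if $F^o(Q)$ has infinite projective dimension, then so does every $F^e(Q)$.*

*Proof.* Put $a_j^{(e)}=\lfloor p^eN_j/n_j\rfloor$. Then $\lfloor a_j^{(e)}/p\rfloor=a_j^{(e-1)}$ for $e\ge1$. So $\mu_e=\kappa_e\mu_{e-1}$, where $\kappa_e=v_p\big(d_0(a_1^{(e)}),\dots,d_0(a_m^{(e)})\big)$.

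The digit $d_0(a_j^{(e)})$ depends only on $a_j^{(e)}$ modulo $2p$, hence only on $p^{e-1}N_j$ modulo $2n_j$. Thus $\kappa_{e+o}=\kappa_e$ for $e\ge1$. Take $\kappa=\kappa_1\cdots\kappa_o$. If $\mu_o\ne0$, then $\mu_0$ and every $\kappa_e$ are non-zero. $\square$

The last assertion gives a bound, independent of the $N_j$, of the kind requested in [KRV, Subsection 8.2].

In three variables the tail of the resolution of $F^e(Q)$ is eventually periodic in $e$, up to shift [KRV]. This fails in four variables. Take $n=2$, $N=1$, and $p$ odd. Then $a=(p^e-1)/2$ has $e$ digits equal to $(p-1)/2$, and Example 7.2 gives $\mu_e=p^e$. So every free module in the tail of the resolution of $F^e(k)$ has rank $8p^e$.
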